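\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator*{\avg}{avg}

\title[Local and global embeddings]{Local and global embeddings of finite metric spaces:\\ the isometric case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arora, Lov\'asz, Newman, Rabani, Rabinovich and Vempala asked how far an $n$-point metric space can be from $\ell_1$ or $\ell_2$ if all of its $k$-point subsets embed there isometrically. For fixed $k$, Charikar, Makarychev and Makarychev obtained lower bounds of order $\log n/\log\log n$ for $\ell_1$ and $\sqrt{\log n/\log\log n}$ for $\ell_2$.

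We solve the problem for $\ell_1$ and fixed $k$: the largest distortion is of order $\log n$. For $\ell_2$, we show that the distortion can be of order at least $(\log n)^{\theta(k)}$, where
\[
\theta(k)=\frac12+\frac12\log_2\frac{k-1}{k-2}.
\]
Thus the exponent exceeds $1/2$ for every $k$. We also prove a matching upper bound for snowflakes: if $0<\alpha<1/(2\theta(k))$, then the largest Euclidean distortion of the $\alpha$-th power of such a metric is of order exactly $(\log n)^{\alpha\theta(k)}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a finite metric space $(X,\rho)$, let $c_p(X,\rho)$ be the least distortion of an embedding of $X$ into $\ell_p$. Bourgain proved in \cite{Bourgain} that
\[
c_1(X,\rho)\le c_2(X,\rho)=O(\log |X|),
\]
and expander graphs show that this is best possible for both targets \cite{LLR}.

Motivated by lift-and-project relaxations of cut problems, Arora, Lov\'asz, Newman, Rabani, Rabinovich and Vempala \cite{ALNRRV} asked how much these bounds improve when the small subsets of $X$ embed well. We consider the strongest form of this hypothesis.

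\begin{definition}
A metric space is \emph{$k$-locally $\ell_p$} if each of its subsets with at most $k$ points embeds isometrically into $\ell_p$. For $p=2$ we also say \emph{$k$-locally Euclidean}. We set
\[
D_p(n,k):=\sup\{c_p(X,\rho)\mid (X,\rho)\text{ is $k$-locally $\ell_p$ and }|X|\le n\}.
\]
\end{definition}

For fixed $k$, the best previous estimates that we know of are due to Charikar, Makarychev and Makarychev \cite{CMM}:
\begin{equation}\label{eq:CMM}
\left(\frac{\log n}{\log k+\log\log n}\right)^{1/p}\ \lesssim\ D_p(n,k)\ \lesssim\ \log n
\qquad(p=1,2).
\end{equation}
They also showed that, for $p=1$ and fixed $k$, the order $\log n$ is attained if the $k$-point subsets are allowed distortion $1+\delta$. The factor $\log\log n$ enters their construction when the local embeddings are made exact. Our first result shows that exactness costs nothing.

\begin{theorem}[The case of $\ell_1$]\label{thm:l1}
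For all $n\ge2$ and $k\ge3$,
\[
D_1(n,k)\gtrsim \frac{\log n}{k^2}.
\]
In particular, $D_1(n,k)=\Theta(\log n)$ for every fixed $k$.
\end{theorem}

For $p=2$, the two sides of \eqref{eq:CMM} differ by a power of $\log n$. One might expect the exponent $1/2$ to be correct once $k$ is large, since the bound $O(\sqrt{\log n})$ holds for all subsets of $\ell_1$, and under much weaker global hypotheses \cite{CNR}. We show that this fails for every $k$. Put
\[
\theta(k):=\frac12+\frac12\log_2\left(1+\frac1{k-2}\right),
\]
so that $\theta(3)=1$, $\theta(4)=\log_43=0.792\ldots$, and $\theta(k)=\frac12+\Theta(1/k)$. The \emph{aspect ratio} of a finite metric space is its diameter divided by its smallest positive distance.

\begin{theorem}[Euclidean lower bound]\label{thm:l2}
For all $n\ge2$ and $k\ge3$,
\[
D_2(n,k)\gtrsim_k(\log n)^{\theta(k)}.
\]
More precisely, there is a $k$-locally Euclidean space $(X,\rho)$, with at most $n$ points and aspect ratio $O_k((\log n)^{\theta(k)})$, such that
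\[
c_1(X,\rho)\gtrsim_k(\log n)^{\theta(k)}
\qquad\text{and}\qquad
c_2(X,\rho^\alpha)\gtrsim_k(\log n)^{\alpha\theta(k)}\quad(0<\alpha\le1).
\]
\end{theorem}

As in \cite{CMM}, both constructions apply a bounded function to the path metric of an expander of large girth. The difference is that our functions are exactly constant beyond a certain distance. Any $k$ points then fall into clusters which lie in trees and do not interact, so no error has to be corrected afterwards. The number $2\theta(k)$ appears as the largest exponent $s$ for which the $s$-th power of every $k$-point tree metric is of negative type.

\medskip

The metric $\rho^\alpha$ is called a \emph{snowflake} of $\rho$. Our third result says that the examples of Theorem~\ref{thm:l2} are extremal for a range of $\alpha$ which exhausts $(0,1)$ as $k\to\infty$.

\begin{theorem}[Sharp bound for snowflakes]\label{thm:snowflake}
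Let $k\ge3$ and $0<\alpha<1/(2\theta(k))$. Every $k$-locally Euclidean space $(X,\rho)$ with $n\ge2$ points satisfies
\[
c_2(X,\rho^\alpha)\lesssim_{k,\alpha}(\log n)^{\alpha\theta(k)},
\]
and the order of this bound is optimal.
\end{theorem}

For $k\ge4$ one may take $\alpha=1/2$. Thus a $k$-locally Euclidean metric is within a factor $O_k((\log n)^{\theta(k)})$ of a squared Euclidean distance, and no smaller order is possible. The proof of Theorem~\ref{thm:snowflake} is probabilistic. The local hypothesis limits the speed of reversible Markov chains on $X$, and the embedding is assembled from square roots of their transition probabilities.

We have not been able to prove the corresponding upper bound for $\alpha=1$, so the order of $D_2(n,k)$ itself remains open. For spaces of polylogarithmic aspect ratio, however, our results show that the exponent is $\frac12+\Theta(1/k)$.

\begin{corollary}\label{cor:aspect}
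Fix $k\ge5$ and $A\ge1$. Let $D(n)$ be the supremum of $c_2(X,\rho)$ over the $k$-locally Euclidean spaces with at most $n$ points and aspect ratio at most $(\log n)^A$. For large $n$,
\[
(\log n)^{\frac12+\frac1{2(k-2)}}\ \lesssim_k\ D(n)\ \lesssim_k\ (\log n)^{\frac12+\frac{2A}{k-2}}.
\]
\end{corollary}

\medskip

Section~\ref{sec:background} recalls what we need about negative type and expanders. Theorem~\ref{thm:l1} is proved in Section~\ref{sec:l1} and Theorem~\ref{thm:l2} in Section~\ref{sec:l2}. Section~\ref{sec:upper} treats Markov chains and proves Theorem~\ref{thm:snowflake} and Corollary~\ref{cor:aspect}.

\section{Background and conventions}\label{sec:background}

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. Subscripts list the parameters on which $C$ may depend, and $a\asymp b$ means $a\lesssim b\lesssim a$. Throughout, $k\ge3$ is an integer and
\[
\kappa:=\frac1{k-2},\qquad \theta:=\theta(k),\qquad\text{so that}\qquad 2^{2\theta}=2+2\kappa.
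\]

\subsection{Negative type}

\begin{definition}
A symmetric function $H\colon X\times X\to\R$ which vanishes on the diagonal is of \emph{negative type} if $\sum_{x,y}c_xc_yH(x,y)\le0$ whenever $\sum_xc_x=0$.
\end{definition}

By Schoenberg's theorem \cite{Schoenberg}, this holds if and only if $H(x,y)=\|f(x)-f(y)\|_2^2$ for some $f\colon X\to\R^{|X|}$. Every finite subset of $\ell_1$ has a metric of negative type. A partition of $X$ defines a pseudometric, equal to $1$ on the pairs that it separates and to $0$ on the others. Any average of such pseudometrics is induced by a map into $\ell_1$. See \cite{DezaLaurent} for these facts.

\subsection{Expanders of large girth}

\begin{theorem}[{\cite{LPS}}]\label{thm:LPS}
For every sufficiently large prime $q\equiv1\pmod4$, there is a connected $6$-regular graph with fewer than $q^3$ vertices, girth at least $2\log_5q$, and second largest eigenvalue at most $2\sqrt5$.
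\end{theorem}

Since distortion is always at least $1$, in proving Theorems~\ref{thm:l1} and~\ref{thm:l2} we may assume that $(\log n)/k$ exceeds a large absolute constant. Choose a prime $q\equiv1\pmod 4$ between $n^{1/4}$ and $n^{1/3}$, and let $G=(V,E)$ be the graph given by Theorem~\ref{thm:LPS}. Let $d$ be its path metric. Fix a positive integer $R$ with
\[
R\asymp\frac{\log n}{k}\qquad\text{and}\qquad 4kR<\operatorname{girth}(G).
\]
This notation remains in force through Section~\ref{sec:l2}. The next lemma is the argument of \cite{LLR}.

\begin{lemma}\label{lem:expander}
Let $\rho$ be a metric on $V$ such that $\rho\le\varepsilon$ on the edges of $G$ and $\rho(x,y)\ge1$ whenever $d(x,y)\ge R$. Then
\[
c_1(V,\rho)\ge\frac1{8\varepsilon}
\qquad\text{and}\qquad
c_2(V,\rho^\alpha)\ge\frac1{\sqrt8\,\varepsilon^\alpha}\quad(0<\alpha\le1).
\]
\end{lemma}

\begin{proof}
Since $1-2\sqrt5/6>1/4$, the eigenvalue bound gives
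\[
\avg_{x,y\in V}H(x,y)\le4\avg_{\{x,y\}\in E}H(x,y)
\]
for every $H$ of negative type. Balls of radius $R$ are trees, so each vertex has more vertices at distance $R$ than at distance less than $R$. Hence at least half of all pairs satisfy $d(x,y)\ge R$. Now let $f$ be a noncontracting embedding, and take $H(x,y)=\|f(x)-f(y)\|_1$ in the first case and $H(x,y)=\|f(x)-f(y)\|_2^2$ in the second.
\end{proof}

\begin{definition}
The \emph{clusters} of a set $S\subseteq V$ are the classes of the equivalence relation on $S$ generated by the condition $d(x,y)<R$.
\end{definition}

\begin{lemma}\label{lem:clusters}
If $|S|\le k$, then each cluster of $S$ lies in an isometrically embedded subtree of $G$. Points in different clusters are at distance at least $R$.
\end{lemma}

\begin{proof}
A cluster is contained in a ball of radius $kR$. As the girth exceeds $4kR$, this ball is a tree, and its simple paths are geodesics of $G$. The second statement holds by definition.
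\end{proof}

\section{The locally \texorpdfstring{$\ell_1$}{l1} case}\label{sec:l1}

In this section we prove Theorem~\ref{thm:l1}. Cutting the edges of a tree independently, as in \cite{CMM}, leaves distant points connected with positive probability. We use dependent cuts instead. Their joint law is the simplex distribution which underlies the theory of Archimedean copulas \cite{MN}. Write $t_+:=\max\{t,0\}$.

\begin{lemma}\label{lem:simplex}
Let $\lambda_1,\dots,\lambda_m\ge0$. There is a random subset $C\subseteq\{1,\dots,m\}$ such that
\[
\Pr[A\cap C=\varnothing]=\Bigl(1-\sum_{i\in A}\lambda_i\Bigr)_+^m
\qquad\text{for all }A\subseteq\{1,\dots,m\}.
\]
\end{lemma}

\begin{proof}
Choose $u$ uniformly in $\{u\in\R_{\ge0}^m\mid\sum_iu_i\le1\}$, and put $C:=\{i\mid u_i<\lambda_i\}$. The set on which $u_i\ge\lambda_i$ for all $i\in A$ is either empty or a homothetic copy of the simplex with ratio $1-\sum_{i\in A}\lambda_i$.
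\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
Let $m:=2k$, and define
\[
\rho(x,y):=1-\left(1-\frac{d(x,y)}R\right)_+^m\qquad(x,y\in V).
\]
We claim that $\rho$ is $k$-locally $\ell_1$.

Let $|S|\le k$. By Lemma~\ref{lem:clusters}, each cluster of $S$ spans a tree, all of whose leaves lie in the cluster. Divide this tree into arcs at the points of the cluster and at the branch points. A tree has fewer branch points than leaves, so there are at most $m$ arcs in total. Apply Lemma~\ref{lem:simplex} to their lengths divided by $R$, adding zeros if necessary, and cut the arcs in $C$.

Put two points of $S$ in the same block if they lie in the same cluster and the path between them is uncut. For $x,y$ in one cluster, this happens with probability $(1-d(x,y)/R)_+^m$. For $x,y$ in different clusters it never happens, and the same formula holds because $d(x,y)\ge R$. Thus $\rho|_S$ is an average of partition pseudometrics, which proves the claim.

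Since $k\ge3$, it follows that $\rho$ is a metric. It is at most $m/R$ on edges and equals $1$ when $d\ge R$. Lemma~\ref{lem:expander} gives
\[
c_1(V,\rho)\ge\frac R{16k}\gtrsim\frac{\log n}{k^2}.
\]
The upper bound for fixed $k$ is Bourgain's theorem.
\end{proof}

\section{The Euclidean lower bound}\label{sec:l2}

The proof of Theorem~\ref{thm:l2} rests on the following property of trees.

\begin{proposition}\label{prop:tree}
If $S$ is a set of at most $k$ points in a metric tree $(T,d)$, then $d^{2\theta}$ is of negative type on $S$.
\end{proposition}

The exponent cannot be raised: Doust and Weston \cite{DW} showed that $2\theta$ is the critical exponent of the star with $k-1$ leaves. For $k=4$, the proposition is a special case of the theorem of Baker, Huh, Kummer and Lorscheid on four-point Ptolemaic metrics \cite[Section~7]{BHKL}.

\subsection{An inequality in two variables}

The next lemma is the analytic input. Its case $s=\log_23$ plays the same role in \cite{BHKL}.

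\begin{lemma}\label{lem:two-variables}
For $1\le s\le2$ and $x,y\ge0$,
\[
g(x,y):=(x+y)^s-x^s-y^s\le(2^s-2)(xy)^{s/2}.
\]
\end{lemma}

\begin{proof}
By symmetry and homogeneity, we may take $x=e^u$ and $y=e^{-u}$ with $u\ge0$. Equality holds at $u=0$. With $t=y/x$, we have
\[
\frac{d}{du}\,g(e^u,e^{-u})=sx^s\bigl((1+t)^{s-1}(1-t)-(1-t^s)\bigr).
\]
Concavity gives $(1+t)^{s-1}\le1+(s-1)t$, and the weighted arithmetic--geometric mean inequality gives $t^s\le(2-s)t+(s-1)t^2$. Therefore
\[
(1+t)^{s-1}(1-t)\le1-(2-s)t-(s-1)t^2\le1-t^s,
\]
and the derivative is nonpositive.
\end{proof}

\subsection{Small subsets of trees}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Put $s:=2\theta\in(1,2]$, so that $2^s-2=2\kappa$. Let $c\in\R^S$ be a nonzero vector with sum zero.

\smallskip
\emph{Step 1: decomposition into paths.}
Choose a transportation plan from the negative part of $c$ to its positive part which minimizes the cost $d$ and is a vertex of the transportation polytope. The support of a vertex is a forest on at most $k$ points, so
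\[
c=\sum_{i=1}^rt_i(\delta_{b_i}-\delta_{a_i})
\qquad\text{with }t_i>0\text{ and }r\le k-1.
\]
No two of the oriented paths $[a_i,b_i]$ traverse a segment in opposite directions, since exchanging their destinations would lower the cost. We have
\[
-\sum_{x,y}c_xc_yd(x,y)^s=\sum_{i,j}t_it_jQ_{ij},
\]
where
\[
Q_{ij}:=d(a_i,b_j)^s+d(b_i,a_j)^s-d(a_i,a_j)^s-d(b_i,b_j)^s.
\]
Set $L_i:=d(a_i,b_i)$. Then $Q_{ii}=2L_i^s$.

\smallskip
\emph{Step 2: two paths.}
We claim that $Q_{ij}\ge-2\kappa(L_iL_j)^{s/2}$.

Suppose first that the two paths meet. Their intersection is a segment of length $h\ge0$, which they traverse in the same direction. Let $x,x'$ be the distances from $a_i,a_j$ to its initial point, and let $y,y'$ be the distances from its final point to $b_i,b_j$. Then
\begin{align*}
Q_{ij}&=(x+h+y')^s+(x'+h+y)^s-(x+x')^s-(y+y')^s\\
&\ge-g(x,x')-g(y,y')\\
&\ge-2\kappa\bigl((xx')^{s/2}+(yy')^{s/2}\bigr).
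\end{align*}
By Cauchy--Schwarz, the last bracket is at most $(x^s+y^s)^{1/2}(x'^s+y'^s)^{1/2}\le(L_iL_j)^{s/2}$.

Suppose next that the paths are disjoint, and let $h$ be the length of the segment joining them. Let $x,y$ be the distances from $a_i,b_i$ to this segment, and define $x',y'$ in the same way for $a_j,b_j$. With $f(u):=(h+u)^s$,
\[
Q_{ij}=f(x+y')+f(y+x')-f(x+x')-f(y+y').
\]
Up to sign, this is the integral of $f''(u+v)$ over a rectangle in the positive quadrant with sides $|x-y|\le L_i$ and $|x'-y'|\le L_j$. Since $f''$ is positive and nonincreasing,
\[
|Q_{ij}|\le\int_0^{L_i}\!\!\int_0^{L_j}s(s-1)(u+v)^{s-2}\,dv\,du=g(L_i,L_j).
\]
Lemma~\ref{lem:two-variables} again gives the claim.

\smallskip
\emph{Step 3: summation.}
With $z_i:=t_iL_i^{s/2}$, we obtain
\[
\sum_{i,j}t_it_jQ_{ij}\ge2\sum_iz_i^2-2\kappa\sum_{i\ne j}z_iz_j\ge2\bigl(1-\kappa(r-1)\bigr)\sum_iz_i^2\ge0,
\]
because $r-1\le k-2$.
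\end{proof}

\subsection{Truncation}

To pass from trees to $G$, we use that $k$ points of Hilbert space lie in $\R^k$, which carries radial positive definite functions of compact support.

\begin{proof}[Proof of Theorem~\ref{thm:l2}]
Let $\varphi\in L_2(\R^k)$ be the positive multiple of $(1-|\cdot|)_+$ with norm one. Since $\varphi$ is radial, there is a function $\tau$ with
\[
\|\varphi(\cdot-v)-\varphi(\cdot-w)\|_{L_2}=\tau(|v-w|)\qquad(v,w\in\R^k).
\]
It is continuous, positive on $(0,\infty)$, and equal to $\sqrt2$ on $[2,\infty)$. Moreover, $\tau(t)/t\to\|\partial_1\varphi\|_{L_2}\in(0,\infty)$ as $t\to0$. Hence $\tau(t)\asymp_k\min\{t,1\}$. Define
\[
\rho(x,y):=\tau\bigl(2(d(x,y)/R)^\theta\bigr)\qquad(x,y\in V).
\]

Let $|S|\le k$. By Lemma~\ref{lem:clusters}, Proposition~\ref{prop:tree} and Schoenberg's theorem, each cluster of $S$ admits a map $x\mapsto v_x\in\R^k$ with $|v_x-v_y|=2(d(x,y)/R)^\theta$. Take mutually orthogonal copies of $L_2(\R^k)$, one for each cluster, and send $x$ to $\varphi(\cdot-v_x)$ in the copy belonging to its cluster. This map realizes $\rho$ within each cluster. Points in different clusters are sent to points at distance $\sqrt2$, which is also their $\rho$-distance. Thus $\rho$ is a $k$-locally Euclidean metric.

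On edges we have $\rho\asymp_kR^{-\theta}$, and the aspect ratio of $\rho$ is $O_k(R^\theta)$. The distortion bounds now follow from Lemma~\ref{lem:expander}.
\end{proof}

\section{The upper bound for snowflakes}\label{sec:upper}

In this section, $(X,\rho)$ is a $k$-locally Euclidean space with $n\ge2$ points, and $\beta$ is a real number with $0<\beta<1/\theta$. Our goal is the following embedding at a single scale, from which Theorem~\ref{thm:snowflake} follows by summation.

\begin{proposition}\label{prop:scale}
There is a constant $K=K(k,\beta)$ such that, for every $r>0$, some map $F_r$ from $X$ to the unit sphere of a Hilbert space satisfies:
\begin{enumerate}
\item $\|F_r(x)-F_r(y)\|^2\le4\min\{1,(\rho(x,y)/r)^\beta\}$ for all $x,y\in X$;
\item $\|F_r(x)-F_r(y)\|^2\ge1/2$ whenever $\rho(x,y)\ge Kr(\log n)^\theta$.
\end{enumerate}
\end{proposition}

\subsection{A sampling inequality}

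The local hypothesis is used only in the next lemma.

\begin{lemma}\label{lem:sampling}
Let $x\in X$, and let $Y,Y'$ be independent random points of $X$ with the same law. Then
\[
\E\,\rho(Y,Y')^2\le2\,\E\,\rho(x,Y)^2+2\kappa\bigl(\E\,\rho(x,Y)\bigr)^2.
\]
\end{lemma}

\begin{proof}
We may assume that $M:=\E\,\rho(x,Y)>0$. For $y,z\ne x$, put
\[
\gamma(y,z):=\frac{\rho(x,y)^2+\rho(x,z)^2-\rho(y,z)^2}{2\rho(x,y)\rho(x,z)}.
\]
For any $y_1,\dots,y_{k-1}\ne x$, the matrix $(\gamma(y_i,y_j))$ is the Gram matrix of a family of unit vectors, since $\{x,y_1,\dots,y_{k-1}\}$ is Euclidean. The sum of its entries is therefore nonnegative. Choose the $y_i$ independently, with $\Pr[y_i=y]=\rho(x,y)\Pr[Y=y]/M$. Taking expectations gives
\[
(k-1)+(k-1)(k-2)\,\E\,\gamma(y_1,y_2)\ge0,
\]
that is, $\E\,\gamma(y_1,y_2)\ge-\kappa$. It remains to observe that
\[
2\,\E\,\rho(x,Y)^2-\E\,\rho(Y,Y')^2=2M^2\,\E\,\gamma(y_1,y_2).\qedhere
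\]
\end{proof}

\subsection{The speed of reversible chains}

Define
\[
\omega(x,y):=\max\{\rho(x,y)^\beta,\ \rho(x,y)^2\}.
\]
The following estimate is a variant of Ball's Markov type inequality \cite{Ball}. We prove it by doubling the time, as Ohta and Pichot \cite{OP} do in nonnegative curvature. Short jumps need extra care, because the hypothesis allows them to be very frequent.

\begin{lemma}\label{lem:speed}
Let $(Z_t)_{t\ge0}$ be a stationary continuous-time Markov chain on $X$, reversible with respect to a probability measure $\pi$. Suppose that its jump rates satisfy
\begin{equation}\label{eq:rates}
\sum_{y\ne x}q(x,y)\,\omega(x,y)\le1\qquad\text{for all }x\in X.
\end{equation}
Then $\psi(t):=\E\,\rho(Z_0,Z_t)^2\lesssim_{k,\beta}\max\{1,t\}^{2\theta}$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to $t=1$.}
Given $Z_t$, the points $Z_0$ and $Z_{2t}$ are independent and have the same law. Lemma~\ref{lem:sampling} therefore yields
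\begin{equation}\label{eq:doubling}
\psi(2t)\le2\psi(t)+2\kappa\sum_x\pi(x)\bigl(\E_x\,\rho(x,Z_t)\bigr)^2,
\end{equation}
where $\E_x$ refers to the chain started at $x$. In particular, $\psi(2t)\le2^{2\theta}\psi(t)$. Slowing down the chain preserves \eqref{eq:rates}, so a uniform bound on $\psi(1)$ also bounds $\psi(t)$ for $t\le1$. It thus suffices to prove that $\psi(1)\lesssim_{k,\beta}1$.

\smallskip
\emph{Step 2: truncated chains.}
Put $\delta:=1-\theta\beta>0$ and $t_j:=2^{-j}$. Let $Z^{(0)}=Z$. For $j\ge1$, let $Z^{(j)}$ be the chain obtained by suppressing all jumps of length greater than $2^{-\theta j}$. Each $Z^{(j)}$ is reversible with respect to $\pi$, so the corresponding function $\psi_j$ satisfies \eqref{eq:doubling}.

Let $i<j$, and start $Z^{(i)}$ at $x$. Let $\mathcal B$ be the event that it makes a jump longer than $2^{-\theta j}$ before time $t_j$. By \eqref{eq:rates}, such jumps occur at rate at most $2^{\theta\beta j}$, and so $\Pr[\mathcal B]\le2^{-\delta j}$. We may couple $Z^{(i)}$ with $Z^{(j)}$ so that they agree up to time $t_j$ outside $\mathcal B$. For $L:=\rho(x,Z^{(i)}_{t_j})$, Cauchy--Schwarz gives
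\[
\E_xL\le\bigl(\E_x[L^2\mathbf 1_{\mathcal B^c}]\bigr)^{1/2}+2^{-\delta j/2}\bigl(\E_xL^2\bigr)^{1/2}.
\]
Squaring, and writing $\eta_j:=3\cdot2^{-\delta j/2}$, we find that
\[
(\E_xL)^2\le\E_x\,\rho(x,Z^{(j)}_{t_j})^2+\eta_j\,\E_xL^2.
\]
Set $u_{ij}:=\psi_i(t_j)/t_j$. Since $\kappa\le1$, inequality \eqref{eq:doubling} now implies
\begin{equation}\label{eq:recursion}
u_{i,j-1}\le(1+\eta_j)\,u_{ij}+\kappa\,u_{jj}\qquad(j>i\ge0).
\end{equation}

\smallskip
\emph{Step 3: solution of the recursion.}
As $j\to\infty$, the number $u_{ij}$ tends to the sum of $\pi(x)q(x,y)\rho(x,y)^2$ over the jumps retained by $Z^{(i)}$. By \eqref{eq:rates}, this limit is at most
\[
b_i:=2^{-\theta(2-\beta)i}\qquad(i\ge0).
\]
Put $\Pi_j:=\prod_{l>j}(1+\eta_l)$ and $v_{ij}:=u_{ij}/\Pi_j$. Then \eqref{eq:recursion} gives $v_{i,j-1}\le v_{ij}+\kappa v_{jj}$, and hence
\[
v_{ii}\le b_i+\kappa\sum_{j>i}v_{jj}.
\]
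Since $X$ is finite, $Z^{(j)}$ does not move when $j$ is large. The sums $B_i:=\sum_{j\ge i}v_{jj}$ therefore vanish for large $i$, and they satisfy $B_i\le b_i+(1+\kappa)B_{i+1}$. As $1+\kappa=2^{2\theta-1}$,
\[
B_0\le\sum_{i\ge0}(1+\kappa)^ib_i=\sum_{i\ge0}2^{-\delta i}.
\]
Thus $\psi(1)=u_{00}\le\Pi_0B_0$ is bounded in terms of $\delta$ alone.
\end{proof}

\subsection{Embedding at one scale}

We combine Lemma~\ref{lem:speed} with the fact that entropy controls the regularity of transition probabilities. This principle is familiar from the study of random walks and harmonic functions; see \cite{BDKY,EK}.

\begin{proof}[Proof of Proposition~\ref{prop:scale}]
After rescaling $\rho$, we may assume that $r=1$. Put $\Delta:=K(\log n)^\theta$, and call a pair $(x,y)$ \emph{far} if $\rho(x,y)\ge\Delta$. If there is no far pair, a constant map suffices.

\smallskip
\emph{Step 1: duality.}
Let $\mathcal K$ be the compact convex set of functions $H(x,y)=\|F(x)-F(y)\|^2$, where $F$ maps $X$ to the unit sphere of a Hilbert space. We will find $H\in\mathcal K$ such that
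\[
H(x,y)-\frac{H(u,v)}{\omega(u,v)}\ge\frac12
\qquad\text{for all far pairs $(x,y)$ and all }u\ne v.
\]
Since $0\le H\le4$, this gives $H\ge1/2$ on far pairs and $H\le4\min\{1,\omega\}$ everywhere, as required.

By the minimax theorem, it is enough to prove the following. For all symmetric probability measures $\mu$ on far pairs and $\nu$ on pairs of distinct points, some $H\in\mathcal K$ satisfies
\begin{equation}\label{eq:dual}
\int H\,d\mu-\int\frac H\omega\,d\nu\ge\frac12.
\end{equation}
By compactness of $\mathcal K$, we may assume that $\nu$ has full support.

\smallskip
\emph{Step 2: the chain.}
Let $\pi$ be the average of the marginals of $\mu$ and $\nu$, and define
\[
q(x,y):=\frac{\nu(x,y)}{2\pi(x)\,\omega(x,y)}\qquad(x\ne y).
\]
These rates are reversible with respect to $\pi$ and satisfy \eqref{eq:rates}. Let $P_t(x,z)$ be the transition probabilities. The function
\[
H_t(x,y):=\sum_z\Bigl(\sqrt{P_t(x,z)}-\sqrt{P_t(y,z)}\Bigr)^2
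\]
belongs to $\mathcal K$ for every $t$.

\smallskip
\emph{Step 3: the choice of $t$.}
The entropy
\[
\mathcal S(t):=-\sum_{x,z}\pi(x)P_t(x,z)\log P_t(x,z)
\]
lies between $0$ and $\log n$. For $t>0$, the backward equation and reversibility give
\[
\mathcal S'(t)=\frac12\sum_{x\ne y}\sum_z\pi(x)q(x,y)\bigl(P_t(x,z)-P_t(y,z)\bigr)\log\frac{P_t(x,z)}{P_t(y,z)}.
\]
Using $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$, we obtain
\[
\mathcal S'(t)\ge2\sum_{x\ne y}\pi(x)q(x,y)H_t(x,y)=\int\frac{H_t}\omega\,d\nu.
\]
By the mean value theorem, there is a time $t\in(0,2\log n)$ at which the last integral is at most $1/2$. Fix such a $t$.

\smallskip
\emph{Step 4: far pairs.}
Let $e(x)$ be the probability that the chain started at $x$ is at distance at least $\Delta/2$ from $x$ at time $t$. If $(x,y)$ is far, then every $z$ is at distance at least $\Delta/2$ from $x$ or from $y$. By Cauchy--Schwarz,
\[
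H_t(x,y)=2-2\sum_z\sqrt{P_t(x,z)P_t(y,z)}\ge2-2\sqrt{e(x)}-2\sqrt{e(y)}.
\]
The marginal of $\mu$ is at most $2\pi$, and $\sum_x\pi(x)e(x)\le4\psi(t)/\Delta^2$. Therefore
\[
\int H_t\,d\mu\ge2-4\sqrt{8\psi(t)/\Delta^2}.
\]
Lemma~\ref{lem:speed} gives $\psi(t)\lesssim_{k,\beta}(\log n)^{2\theta}$. If $K$ is large enough in terms of $k$ and $\beta$, then $\int H_t\,d\mu\ge1$, and $H_t$ satisfies \eqref{eq:dual}.
\end{proof}

\subsection{Summation over scales}

We finish with the summation used by Assouad \cite{Assouad}.

\begin{proof}[Proof of Theorem~\ref{thm:snowflake}]
Choose $\beta$ with $2\alpha<\beta<1/\theta$. Fix $x_0\in X$, and set
\[
F(x):=\bigoplus_{j\in\Z}2^{\alpha j}\bigl(F_{2^j}(x)-F_{2^j}(x_0)\bigr).
\]
For $x\ne y$, part (1) of Proposition~\ref{prop:scale} gives
\[
\|F(x)-F(y)\|^2\le4\sum_{j\in\Z}2^{2\alpha j}\min\bigl\{1,(2^{-j}\rho(x,y))^\beta\bigr\}\lesssim_{\alpha,\beta}\rho(x,y)^{2\alpha}.
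\]
Let $j$ be the largest integer with $K2^j(\log n)^\theta\le\rho(x,y)$. By part (2),
\[
\|F(x)-F(y)\|^2\ge\frac12\cdot2^{2\alpha j}\ge\frac12\left(\frac{\rho(x,y)}{2K(\log n)^\theta}\right)^{2\alpha}.
\]
Thus $c_2(X,\rho^\alpha)\lesssim_{k,\alpha}(\log n)^{\alpha\theta}$. Optimality is contained in Theorem~\ref{thm:l2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aspect}]
Since $\theta<1$, the spaces of Theorem~\ref{thm:l2} have aspect ratio at most $\log n$ for large $n$. The lower bound follows because $\log_2(1+\kappa)\ge\kappa$.

For the upper bound, take $\alpha:=1-2\kappa>0$. We have
\[
1-\frac1{2\theta}\le2\theta-1=\log_2(1+\kappa)<2\kappa,
\]
so Theorem~\ref{thm:snowflake} applies and $\alpha\theta<1/2$. If $(X,\rho)$ has aspect ratio $\Phi$, then the identity map from $(X,\rho)$ to $(X,\rho^\alpha)$ has distortion $\Phi^{1-\alpha}$. Hence
\[
c_2(X,\rho)\lesssim_k\Phi^{2\kappa}\sqrt{\log n}.\qedhere
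\]
\end{proof}

The series in Step~3 of the proof of Lemma~\ref{lem:speed} diverges when $\beta\ge1/\theta$. Our method therefore leaves the following question unanswered.

\begin{question}
Is $D_2(n,k)\lesssim_k(\log n)^{\theta(k)}$ for every $k\ge4$?
\end{question}

\end{document}
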